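\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}

\begin{document}
\title{Hyperkloosterman Sums and the $p$-adic Gamma Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adolphson and Sperber proved that, in every characteristic, the eigenvalues of Frobenius for a hyperkloosterman sum are $1,q,\dots,q^n$ up to principal units. We give a short proof without cohomology. The Gross-Koblitz formula expresses the $L$-function through an operator on power series in one variable, and the matrix of this operator in the monomial basis is approximately triangular. The argument also shows that the units are congruent to $1$ modulo the $(n+1)$-st power of a uniformizer.
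\end{abstract}
\maketitle

\section{Hyperkloosterman Sums}

Fix a prime $p$, a power $q=p^a$, an element $\bar\lambda\in\F_q^*$, and an integer $n\geq1$. We write $N=n+1$. Choose a non-trivial additive character $\Theta$ of $\F_p$ and put $\zeta_p=\Theta(1)$. For $m\geq1$ set
\[
{\rm Kl}_m=\sum_{\substack{x_0,\dots,x_n\in\F_{q^m}^*\\ x_0x_1\cdots x_n=\bar\lambda}}
\Theta\big(\Tr_{\F_{q^m}/\F_p}(x_0+\cdots+x_n)\big),
\qquad S_m=(-1)^n\,{\rm Kl}_m .
\]
With $L(T)=\exp(\sum_{m\geq1}{\rm Kl}_mT^m/m)$, the series to be studied is
\[
P(T)=L(T)^{(-1)^{n+1}}=\exp\bigg(-\sum_{m\geq1}S_m\frac{T^m}{m}\bigg).
\]
The Euler product for $L(T)$ shows that $P(T)\in\Z[\zeta_p][[T]]$.

Let $\pi$ be the uniformizer of $\Z_p[\zeta_p]$ with $\pi^{p-1}=-p$ and $\zeta_p\equiv1+\pi\pmod{\pi^2}$. Let $\cO=\Z_q[\zeta_p]$, where $\Z_q$ is the ring of integers in the unramified extension of $\mathbb Q_p$ of degree $a$, and let $\lambda\in\cO$ be the Teichm\"uller lift of $\bar\lambda$. We normalize $\ord p=1$. Our purpose is to prove the following.

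\begin{theorem}\label{main}
For every prime $p$ we have $P(T)=\prod_{i=0}^n(1-\omega_iT)$, where $\omega_i\in\Z_p[\zeta_p]$ and
\[
\frac{\omega_i}{q^i}\equiv1\pmod{\pi^{n+1}}\qquad(0\leq i\leq n).
\]
\end{theorem}

With the modulus $\pi$ in place of $\pi^{n+1}$, this is the main result of Adolphson and Sperber \cite[Theorem 1.7]{AS}. They state it for the eigenvalues of Frobenius on the Dwork cohomology space $H^n$, which are the reciprocal roots of $P(T)$ by the cohomological trace formula (\cite{AS0}, \cite[Section 1]{AS}). This identification is needed only to compare the two statements. The exponent $n+1$ cannot be raised in general: for $q=2$ and $n=1$ one has $P(T)=1+T+2T^2$ and $\omega_0\equiv5\pmod 8$.

The result goes back to Dwork \cite{D3} for $n=1$ and to Sperber \cite{S} for $p>n+2$. The valuations of the $\omega_i$ also follow, for all $p$, from Wan's facial decomposition theorem (\cite{W1}; see \cite[Section 1.3]{W2}). Analytic formulas for the units $\omega_i/q^i$ when $p>n+1$ appear in the recent work \cite{ASZ}. These treatments all use Dwork's operator in $n$ variables. In \cite{S,AS} one computes cohomology and then shows that an approximately triangular form of Frobenius survives the passage from cochains to cohomology.

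We also look for an approximately triangular matrix, but we use a different operator, acting on functions of a single variable whatever the value of $n$. There is then no polyhedron, no weight filtration, and no reduction to cohomology. Apart from standard facts on Fredholm determinants and Newton polygons, the one result we quote is the Gross-Koblitz formula for an individual Gauss sum. In particular, we do not assume that $P(T)$ is a polynomial.

Put
\[
D(T)=P(T)\prod_{i\geq N}(1-q^iT),\qquad E(T)=\prod_{i\geq0}(1-q^iT).
\]

\begin{theorem}\label{cong}
For every $k\geq0$, the coefficient of $T^k$ in $D(T)-E(T)$ lies in $\pi^Nq^{k(k-1)/2}\cO$.
\end{theorem}

This will be proved in Section 3. We first deduce the main theorem from it.

\begin{proof}[Proof of Theorem \ref{main}]
The coefficient of $T^k$ in $E(T)$ is $q^{k(k-1)/2}$ times a unit, so by Theorem \ref{cong} the same holds for $D(T)$. Thus $D(T)$ is entire and every side of its Newton polygon has length one. Since its coefficients lie in $\Z_p[\zeta_p]$, we get
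\[
D(T)=\prod_{i\geq0}(1-\omega_iT),\qquad \omega_i\in\Z_p[\zeta_p],\quad\ord\omega_i=\ord q^i .
\]
Evaluate $D-E$ at $T=1/\omega_i$. The minimum over $k$ of $k(k-1)/2-ik$ is $-i(i+1)/2$, so Theorem \ref{cong} gives
\[
\prod_{h\geq0}(1-q^h/\omega_i)=E(1/\omega_i)\in\pi^Nq^{-i(i+1)/2}\cO .
\]
The factors with $h>i$ are units, and those with $h<i$ have product $q^{-i(i+1)/2}$ times a unit. Hence $1-q^i/\omega_i\in\pi^N\cO$, which is the required congruence.

It remains to show that $\omega_i=q^i$ for $i\geq N$. For this we compare $p$-adic and complex estimates, in the manner of Borel and Dwork \cite{D1}. Write
\[
\sum_{k\geq0} e_kT^k=P(T)=\prod_{i<N}(1-\omega_iT)\cdot\prod_{i\geq N}\frac{1-\omega_iT}{1-q^iT}.
\]
The first product has degree $N$ and the second lies in $\cO[[q^NT]]$. So for $k\geq N$ the number $e_k\in\Z[\zeta_p]$ is divisible by $q^{N(k-N)}$ in $\cO$, and therefore in $\Z[\zeta_p]$. In every complex embedding $|S_m|\leq q^{nm}$, so $P(T)$ is majorized by $(1-q^nT)^{-1}$ and $|e_k|\leq q^{nk}$. All conjugates of the algebraic integer $e_k/q^{N(k-N)}$ thus have absolute value at most $q^{N^2-k}$, and $e_k=0$ for $k>N^2$. As $P(T)$ is a polynomial, the definition of $D$ gives $D(q^{-i})=0$ for $i\geq N$. Comparing valuations, $q^i=\omega_i$ for these $i$.
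\end{proof}

\section{Gauss Sums}

Morita's function $\Gamma_p:\Z_p\to\Z_p^*$ is the continuous function with $\Gamma_p(0)=1$ and
\begin{equation}\label{fe}
\Gamma_p(x+1)=\begin{cases}-x\,\Gamma_p(x)&\text{if $x\in\Z_p^*$,}\\ -\Gamma_p(x)&\text{if $x\in p\Z_p$.}\end{cases}
\end{equation}
Let $Q=p^f$ with $f\geq1$. For $0\leq b\leq Q-2$ put
\[
G(b)=-\sum_{x\in\F_Q^*}\hat x^{-b}\,\Theta(\Tr_{\F_Q/\F_p}x),
\]
where $\hat x$ is the Teichm\"uller lift of $x$. We adopt the convention $G(Q-1)=Q$.

Given $0\leq b\leq Q-1$, write $b=\sum_{i=0}^{f-1}j_ip^i$ with $0\leq j_i\leq p-1$. Extend the digits periodically by $j_{i+f}=j_i$, and set $z_i=\sum_{r\geq0}j_{i+r}p^r\in\Z_p$. Then
\begin{equation}\label{orbit}
z_i=j_i+pz_{i+1},\qquad z_f=z_0=\frac{b}{1-Q}.
\end{equation}
If $b<Q-1$, the numbers $-z_0,\dots,-z_{f-1}$ are, in some order, the fractional parts of $p^ib/(Q-1)$ for $0\leq i<f$. The Gross-Koblitz formula (\cite{GK}; for all $p$, including $p=2$, see \cite{Ro} or \cite[Section 11.7]{C}) therefore reads
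\begin{equation}\label{GK}
G(b)=\prod_{i=0}^{f-1}\pi^{j_i}\,\Gamma_p(-z_i).
\end{equation}
This holds for $b=Q-1$ as well, since then every $z_i$ is $-1$ and $\pi^{p-1}\Gamma_p(1)=p$.

We need a form of Morita's theorem \cite{M} on the local analyticity of $\Gamma_p$, and we include a proof valid for all primes. Put $\varepsilon=(-1)^{p-1}$. For a ring $A$ of $p$-adic integers, $A\langle z\rangle$ denotes the ring of power series over $A$ whose coefficients tend to $0$.

\begin{lemma}\label{gamma}
For $0\leq j\leq p-1$ there is a series $g_j(t)\in\Z_p[[t]]$ such that
$\Gamma_p(-p(j+ps))=\varepsilon^s g_j(ps)$ for all $s\in\Z_p$.
\end{lemma}

\begin{proof}
Let $R(k)=\prod_{i=1}^{p-1}(pk+i)$. For integers $z\geq0$, (\ref{fe}) gives
\begin{equation}\label{prod}
\Gamma_p(-pz)^{-1}=\prod_{k=0}^{z-1}(-R(k)).
\end{equation}
Pairing $i$ with $p-i$, we find $R(k)^2=\prod_{i=1}^{p-1}\big(i(p-i)+p^2k(k+1)\big)$. Taking $p$-adic logarithms,
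\[
\log R(k)=\log\big((p-1)!\big)+\sum_{\nu\geq1}u_\nu\frac{p^{2\nu}}{2\nu}\big(k(k+1)\big)^\nu
\]
with constants $u_\nu\in\Z_p$. The polynomial $(k(k+1))^\nu$ is a $\Z$-linear combination of the polynomials
\[
\prod_{r=0}^{h-1}\big(k(k+1)-r(r+1)\big)=(k-h+1)\cdots(k+h)\qquad(0\leq h\leq\nu),
\]
whose sums over $0\leq k<z$ telescope to $(z-h)\cdots(z+h)/(2h+1)$. The valuation of $p^{2\nu}/(2\nu(2h+1))$ tends to infinity with $\nu$, and it is at least $1$. Indeed, for $p=2$ we have $\ord(2\nu)\leq\nu$, while for odd $p$ we have $\ord(2\nu)\leq\nu-1$ and $\ord(2h+1)\leq\nu$. Since also $\log((p-1)!)\in p\Z_p$, there is a series $\ell\in p\Z_p\langle z\rangle$ with $\log\Gamma_p(-pz)=\ell(z)$ for all integers $z\geq0$. Define
\[
g_j(t)=\Gamma_p(-pj)\exp\big(\ell(j+t)-\ell(j)\big).
\]
The exponent lies in $pt\Z_p[[t]]$ and $p^k/k!\in\Z_p$ for all $k$, so $g_j\in\Z_p[[t]]$.

For an integer $s\geq0$, the two numbers
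\[
g_j(ps)/\Gamma_p(-pj)\qquad\text{and}\qquad\varepsilon^s\,\Gamma_p(-p(j+ps))/\Gamma_p(-pj)
\]
have the same logarithm. The first lies in $1+p^2\Z_p$. By (\ref{prod}), the second lies in $1+p\Z_p$ for odd $p$ (Wilson's theorem), and in $1+4\Z_2$ for $p=2$ (a product of two consecutive odd numbers is $-1$ modulo $4$). The logarithm is injective on these groups, so the two numbers are equal. The lemma follows by continuity.
\end{proof}

The next lemma rewrites (\ref{GK}) so that the $i$-th factor is an integral power series in $pz_{i+1}$. Set
\[
c_j(t)=\frac{(\varepsilon\pi)^j\,g_j(t)}{(t+1)(t+2)\cdots(t+j)}\qquad(0\leq j\leq p-1).
\]
Then
\begin{equation}\label{c}
c_j(t)\in\pi^j\Z_p[[t]],\qquad c_0(0)=1.
\end{equation}

\begin{lemma}\label{cycle}
For $0\leq b\leq Q-1$ we have $G(b)=\prod_{i=0}^{f-1}c_{j_i}(pz_{i+1})$.
\end{lemma}

\begin{proof}
By (\ref{fe}) and (\ref{orbit}),
\[
\Gamma_p(-z_i)=\frac{\Gamma_p(-pz_{i+1})}{(pz_{i+1}+1)\cdots(pz_{i+1}+j_i)}.
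\]
Since $z_f=z_0$, we may shift the index in the product of the numerators and then apply Lemma \ref{gamma}:
\[
\prod_{i=0}^{f-1}\Gamma_p(-pz_{i+1})=\prod_{i=0}^{f-1}\Gamma_p(-pz_i)=\prod_{i=0}^{f-1}\varepsilon^{z_{i+1}}g_{j_i}(pz_{i+1}).
\]
Finally $\prod_i\varepsilon^{z_{i+1}}=\prod_i\varepsilon^{j_{i+1}}=\prod_i\varepsilon^{j_i}$. Substitute into (\ref{GK}).
\end{proof}

\section{Trace Formula}

For $r\geq0$ define an $\cO$-linear operator $U_r$ on $\cO\langle z\rangle$ by
\[
(U_r\xi)(z)=\sum_{j=0}^{p-1}\lambda^{jp^r}c_j(pz)^N\,\xi(j+pz),
\]
and let $U=U_{a-1}\circ\cdots\circ U_0$. Note that $U_{r+a}=U_r$. These are transfer operators in the sense of Ruelle \cite{Ru}, and the evaluation of traces at fixed points below is his method. Transfer operators over $p$-adic fields are studied in \cite{JW}, and the analogy with Dwork's operators is pointed out in \cite{An}.

The operators we use have image in $\cO[[pz]]$, so they are completely continuous. We recall from Serre \cite{Se} that the trace of such an operator $U$ is the sum of its diagonal entries in any orthonormal basis, that
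\[
\det(I-TU)=\exp\bigg(-\sum_{m\geq1}\Tr(U^m)\frac{T^m}{m}\bigg),
\]
and that the coefficient of $(-T)^k$ in this series is the sum of the principal $k\times k$ minors.

\begin{lemma}\label{trace}
We have $\det(I-TU)=D(T)$.
\end{lemma}

\begin{proof}
Let $Q=q^m=p^f$, so that $U^m=U_{f-1}\circ\cdots\circ U_0$. Expanding the composition gives one term for each $b=\sum_{i<f}j_ip^i$:
\[
(U^m\xi)(z)=\sum_{b=0}^{Q-1}\lambda^bw_b(z)^N\xi(b+Qz),\qquad w_b(z)=\prod_{i=0}^{f-1}c_{j_i}(py_{i+1}),
\]
where $y_f=z$ and $y_i=j_i+py_{i+1}$. Fix $b$. The map $z\mapsto b+Qz$ has the fixed point $z_0=b/(1-Q)$. At $z=z_0$ we have $y_i=z_i$ by (\ref{orbit}), so $w_b(z_0)=G(b)$ by Lemma \ref{cycle}. The $b$-th term of $U^m$ sends $(z-z_0)^k$ to $\lambda^bw_b(z)^NQ^k(z-z_0)^k$. It is therefore triangular in the orthonormal basis $\{(z-z_0)^k\}_{k\geq0}$, with trace $\lambda^bG(b)^N/(1-Q)$.

By orthogonality of the characters of $\F_Q^*$,
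\[
\sum_{b=0}^{Q-2}\lambda^bG(b)^N=(-1)^N(Q-1)\,{\rm Kl}_m=(1-Q)S_m .
\]
For the remaining index $b=Q-1$ we have $\lambda^bG(b)^N=Q^N$. Hence
\[
\Tr(U^m)=S_m+\frac{Q^N}{1-Q}=S_m+\sum_{i\geq N}q^{im}
\]
for all $m\geq1$, which is the assertion.
\end{proof}

The last step is an estimate of minors, of the kind Dwork used to bound Newton polygons \cite{D2}.

\begin{proof}[Proof of Theorem \ref{cong}]
For $i,k\geq0$ let $A_r(i,k)\in\cO$ be the coefficient of $t^i$ in
\[
\sum_{j=0}^{p-1}\lambda^{jp^r}c_j(t)^N(j+t)^k .
\]
Setting $t=pz$ in this series gives $U_r(z^k)$. So the matrix of $U_r$ in the basis $\{z^k\}_{k\geq0}$ is $\Delta A_r$, where $\Delta={\rm diag}(1,p,p^2,\dots)$. By (\ref{c}), the terms with $j\geq1$ are divisible by $\pi^N$. Thus $A_r\equiv A\pmod{\pi^N}$, where $A$ is the matrix of multiplication by $c_0(t)^N$. The matrix $A$ is lower triangular with ones on the diagonal.

By Lemma \ref{trace} and the Cauchy-Binet formula, the coefficient of $(-T)^k$ in $D(T)$ is
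\begin{equation}\label{CB}
\sum_{I_0,\dots,I_{a-1}}\ \prod_{r=0}^{a-1}p^{\|I_{r+1}\|}\det A_r(I_{r+1},I_r).
\end{equation}
Here the $I_r$ run over the $k$-element subsets of $\Z_{\geq0}$, $I_a=I_0$, $\|I\|$ is the sum of the elements of $I$, and $A_r(I,J)$ is the submatrix with rows $I$ and columns $J$. The series converges because only finitely many $I$ have a given sum. Since $\|I\|\geq k(k-1)/2$ for every $I$, replacing each $A_r$ by $A$ changes (\ref{CB}) by an element of $\pi^Nq^{k(k-1)/2}\cO$. After this replacement, (\ref{CB}) is the coefficient of $(-T)^k$ in $\det(I-T(\Delta A)^a)$. But $(\Delta A)^a$ is triangular with diagonal $1,q,q^2,\dots$, so this determinant is $E(T)$.
\end{proof}

\end{document}
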